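# Dixmier's Problem for the Weyl C\*-Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dixmier asked whether every endomorphism of the algebra of canonical commutation relations is onto. We settle this question for the Weyl form of the relations, for any finite number of degrees of freedom and without assuming continuity or smoothness. A unital \*-endomorphism of the Weyl C\*-algebra is an automorphism if and only if the relative commutant of its range has trivial centre.

Every endomorphism has finite index. It is a finite direct sum of linear substitutions, perturbed by norm continuous cocycles and by characters. The statistics dimension of a unital endomorphism is odd, and every odd number occurs. Finally, no Weyl algebra embeds into one with fewer degrees of freedom.

# Introduction

Two algebras carry Weyl's name. One is the polynomial algebra $A_n$ generated by $n$ positions and $n$ momenta. The other is the C\*-algebra $\mathfrak W(\mathbb R^{2n})$ generated by their exponentials $W(x)$. Both are simple, so their unital endomorphisms are injective. Such an endomorphism is a second solution of the commutation relations inside the algebra, and the question is whether this solution again generates everything.

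## Endomorphisms of the commutation relations

For $A_1$ this is the first of Dixmier's problems [Dix68]. The assertion for general $n$ became known as the Dixmier conjecture. It fails for $n\ge3$ by Alpöge's counterexample to the Jacobian conjecture (see [Ess26, KF26]), and a counterexample for $n=2$ has been announced [Pen26]. There are positive results for certain quantized Weyl algebras [KL15].

The closest C\*-algebraic work concerns the irrational rotation algebras, which are generated by two Weyl operators. Elliott determined their smooth automorphisms under a Diophantine condition [Ell86]. Mathai and Rosenberg, extending work of Kodaka, studied their homomorphisms; proper unital endomorphisms always exist [MR11]. Without smoothness, the available descriptions are up to approximate unitary equivalence, which does not decide surjectivity.

Much less is known about $\mathfrak W(\mathbb R^{2n})$, which is not separable. Fannes and Verbeure showed that large classes of Schrödinger evolutions do not preserve it [FV74]. Buchholz recovered the number of degrees of freedom of the resolvent algebra from its ideals [Buc14], a method that is unavailable for a simple algebra. To our knowledge, Dixmier's question for $\mathfrak W(\mathbb R^{2n})$ has not been answered before, even for $n=1$.

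## What is proved here

The difficulty is that an endomorphism $\varrho$ respects no topology on phase space a priori. The map $x\mapsto\varrho(W(x))$ need not even be weakly measurable. We show that this irregularity is confined to finitely many characters $\chi_j$:
$$\varrho(W(x))=\sum_j\chi_j(x)\,u_j(x)\,W(S_jx),$$
with $u_j$ norm continuous and $S_j$ linear and invertible.

*Section 1* collects the tools. These are von Neumann's uniqueness theorem, a case of Werner's correspondence theorem, and a determinant going back to de la Harpe, Skandalis and Exel.

*Section 2* treats arbitrary homomorphisms between Weyl algebras. We attach to them Polish groups of eigenoperators and deduce that the number of degrees of freedom cannot decrease (Theorem 2.4).

*Section 3* contains the normal form (Theorem 3.3), the finiteness of the index (Theorem 3.4) and the answer to Dixmier's question (Theorem 3.5). Surjectivity is obtained by implementing $\varrho$ with a finite dimensional Hilbert space of isometries, in the manner of Doplicher and Roberts [DR72]. The essential point is that the associated left inverse maps the Weyl algebra into itself.

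*Section 4* determines the possible dimensions of these spaces. In particular, the condition on the relative commutant cannot be dropped.

# Endomorphisms of the Weyl Algebra

## 1. The Weyl algebra

### 1.1. Gauge automorphisms

All symplectic spaces $(V,\sigma)$ are real, nonzero and finite dimensional. The Weyl algebra $\mathfrak W(V)$ is generated by unitaries with
$$W(x)W(x')=e^{i\sigma(x,x')/2}\,W(x+x').\tag{1.1}$$
It is simple and determined by these relations [Sla72]. We realize it in the Schrödinger representation, on a separable Hilbert space $\mathcal H$, where $W$ is strongly continuous.

Let $\hat V$ be the compact connected group of all characters of the discrete group $V$. It acts by $\gamma_g(W(x))=g(x)W(x)$, with norm continuous orbits. Averaging over $\hat V$ gives a faithful trace $\tau$. The inner automorphisms $\alpha_x=\operatorname{Ad}W(x)$ are the $\gamma_g$ with $g=e^{i\sigma(x,\cdot)}$, so $\alpha$ also has norm continuous orbits.

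For a rational subspace $E\subset V$, let $\mathfrak W(V)_E$ be generated by $W(E)$. It is the fixed point algebra of the annihilator of $E$ in $\hat V$. This annihilator is compact, and it is connected because $V/E$ is torsion free. Every separable subset of $\mathfrak W(V)$ lies in some $\mathfrak W(V)_E$ with $E$ countable.

### 1.2. Weyl systems

Take $V=\mathbb R^{2n}$ with its standard form. Let $\Omega$ be the oscillator ground state, so that $\langle\Omega,W(x)\Omega\rangle=e^{-|x|^2/4}$, and put $w(x)=(2\pi)^{-n}e^{-|x|^2/4}$.

A *Weyl system with support* $p$ is a map $R$ from $V$ to the unitaries of $p\mathcal H$ satisfying (1.1). If $R$ is strongly continuous, then by von Neumann's theorem [Neu31, Fol89]
$$Q=\int w(x)R(x)\,dx\tag{1.2}$$
is a projection. An orthonormal basis $(\xi_i)$ of $Q\mathcal H$ yields isometries $\Psi_i$ of $\mathcal H$ with
$$\Psi_i\Omega=\xi_i,\qquad \Psi_i^*\Psi_k=\delta_{ik}\mathbf 1,\qquad \sum_i\Psi_i\Psi_i^*=p,\qquad R(x)\Psi_i=\Psi_iW(x).\tag{1.3}$$
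The rank of $Q$ is the *multiplicity* of $R$.

For $f\in L^1(V)$, the operator $W(f)=\int f(x)W(x)\,dx$ is compact. If $f$ is also bounded and continuous, and $W(f)\ge0$, then
$$\operatorname{Tr}W(f)=(2\pi)^nf(0).\tag{1.4}$$
Indeed, the trace is $(2\pi)^{-n}\int\langle W(x)\Omega,W(f)W(x)\Omega\rangle\,dx$. The integrand is the symplectic Fourier transform of $fe^{-|\cdot|^2/4}$. It is nonnegative, so Fourier inversion at $0$ applies.

The next lemma is a case of Werner's correspondence theorem [Wer84]. We recall the argument.

**Lemma 1.1.** *Let $X$ be a bounded operator on $\mathcal H$ such that $x\mapsto\alpha_x(X)$ is norm continuous and $h(x)=\langle W(x)\Omega,XW(x)\Omega\rangle$ is almost periodic. Then $X\in\mathfrak W(V)$.*

*Proof.* With $P$ the projection onto $\mathbb C\Omega$,
$$\int h(x)\,\alpha_x(P)\,dx=\int e^{-|x|^2/2}\,\alpha_x(X)\,dx .$$
This holds because both sides are normal in $X$ and agree on Weyl operators. The left side is continuous in $h$ for the supremum norm, and it is a multiple of a Weyl operator if $h$ is a continuous character. Hence it lies in $\mathfrak W(V)$.

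The $f\in L^1(V)$ with $\int f(x)\alpha_x(X)\,dx\in\mathfrak W(V)$ thus form a closed translation invariant subspace containing a Gaussian. By Wiener's theorem this subspace is $L^1(V)$. Now let $f$ run through an approximate identity. ∎

### 1.3. A determinant

For a unitary $v\in\mathfrak W(V)$ with $\|v-\mathbf 1\|<1$, set $\Delta(v)=-i\tau(\log v)$; cf. [HS84, Exe87]. This number is invariant under inner automorphisms, and
$$\Delta(vv')=\Delta(v)+\Delta(v')\qquad\text{if }\|v-\mathbf 1\|,\ \|v'-\mathbf 1\|<\tfrac12.\tag{1.5}$$
To see (1.5), differentiate $\tau(\log(e^{t\log v}v'))$ in $t$.

**Lemma 1.2.** *Let $p\neq0$ be a projection in $B=\mathfrak W(V)$, and let $v$ be a unitary of $pBp$. There are $\varepsilon>0$ and a real linear functional $\ell$ on $V$ with the following property. If $z=bW(y)$ is a unitary of $pBp$ with*
$$zvz^*=e^{i\varphi}v,\qquad |y|,\ |\varphi|,\ \|b-p\|<\varepsilon,$$
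*then $\varphi=\ell(y)$.*

*Proof.* Put $\tilde v=v+\mathbf 1-p$ and $\lambda(y)=\Delta(\alpha_y(\tilde v)\tilde v^*)$. We have
$$\alpha_{y+y'}(\tilde v)\tilde v^*=\alpha_y\big(\alpha_{y'}(\tilde v)\tilde v^*\big)\cdot\alpha_y(\tilde v)\tilde v^* .$$
So $\lambda$ is continuous and additive near $0$, and agrees there with a linear functional.

For small $y$, the element $(\mathbf 1-p)W(y)(\mathbf 1-p)$ is invertible in the corner of $\mathbf 1-p$. Its unitary part $z'$ is close to $(\mathbf 1-p)W(y)$. Hence $z+z'=\tilde bW(y)$ with $\tilde b$ a unitary close to $\mathbf 1$. Conjugation by $z+z'$ sends $\tilde v$ to $e^{i\varphi p}\tilde v$, that is,
$$e^{i\varphi p}=\tilde b\cdot\alpha_y(\tilde v)\tilde v^*\cdot\tilde v\tilde b^*\tilde v^* .$$
For small $\varepsilon$, (1.5) gives $\varphi\,\tau(p)=\lambda(y)$. ∎

## 2. Homomorphisms between Weyl algebras

In this section $A=\mathfrak W(V)$, $B=\mathfrak W(Y)$, and $\varrho:A\to B$ is a nonzero \*-homomorphism. We write
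$$U(x)=\varrho(W(x)),\qquad e=\varrho(\mathbf 1),\qquad \mathcal C=\varrho(A)'\cap eBe .$$
Let $\mathcal Z=C(\Sigma)$ be the centre of $\mathcal C$. At this stage $\mathcal C$ may be nonseparable.

### 2.1. Eigenoperators

Call $z\in eBe$ an *$x$-eigenoperator* if
$$zU(x')=e^{i\sigma(x,x')}U(x')z\qquad\text{for all }x'\in V.\tag{2.1}$$
Equivalently, $z\in U(x)\mathcal C$.

The unit ball of $\mathfrak B(\mathcal H)$ is separable and metrizable in the strong topology. So there is a countable set $D\subset V$, containing $0$, such that the points $(x',U(x'))$ with $x'\in D$ are dense in the graph of $U$. It then suffices to check (2.1) for $x'\in D$.

Fix a countable rational subspace $E\subset Y$ with $U(D)\subset B_E$. Let $G\subset\hat Y$ be its annihilator.

**Lemma 2.1.** *The algebras $\mathcal C$ and $\mathcal Z$ are $G$-invariant. For $g\in G$ and $x\in V$,*
$$\gamma_g(U(x))=c_g\,U(x)$$
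*with a unitary $c_g\in\mathcal Z$ depending on $x$. The projections of $\mathcal Z$ lie in $B_E$, and there are only countably many of them.*

*Proof.* Since $\gamma_g$ fixes $U(D)$, it preserves the space of $x$-eigenoperators. For $x=0$ this gives $\gamma_g(\mathcal C)=\mathcal C$, hence $\gamma_g(\mathcal Z)=\mathcal Z$. For general $x$ it gives a unitary $c_g\in\mathcal C$. Both $U(x)$ and $\gamma_g(U(x))$ commute with $\mathcal C=\gamma_g(\mathcal C)$, so $c_g$ is central.

Distinct commuting projections have distance $1$. As $G$ is connected, it fixes each projection of $\mathcal Z$. As $B_E$ is separable, these projections form a countable set. ∎

**Lemma 2.2.** *For $x\in V$ and $\omega\in\Sigma$ there are a projection $p\in\mathcal Z$ with $p(\omega)=1$, a unitary $c\in p\mathcal Z$, and $y\in Y$, such that $cU(x)\in B_EW(y)$.*

*Proof.* By van Kampen's theorem [Kam37], a continuous function from a compact connected abelian group to $\mathbb T$ has the form $he^{if}$, with $h$ a unique character and $f$ real and continuous. Apply this to $g\mapsto c_g(\omega')$ for each $\omega'\in\Sigma$, normalizing $f$ to vanish at the identity.

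For nearby points $\omega'$, the quotient of the corresponding functions is uniformly close to $1$. So $h$ is locally constant in $\omega'$, and $f$ is jointly continuous. Let $p$ be the characteristic function of the clopen set on which $h$ is the same as at $\omega$. Then
$$pc_g=h(g)\,e^{if_g},$$
where $g\mapsto f_g$ is a norm continuous map into the self-adjoint part of $p\mathcal Z$, with $f_1=0$. Exponentials are taken in $p\mathcal Z$.

Since $c_{gk}=\gamma_g(c_k)c_g$, the element $f_{gk}-\gamma_g(f_k)-f_g$ has spectrum in $2\pi\mathbb Z$. It vanishes because $G\times G$ is connected. Hence $F=\int_Gf_k\,dk$ satisfies $F-\gamma_g(F)=f_g$, and
$$\gamma_g\big(e^{iF}U(x)\big)=h(g)\,e^{iF}U(x).$$
By duality, $h(g)=g(y)$ for some $y\in Y$. Thus $e^{iF}U(x)W(y)^*$ is $G$-invariant, so it lies in $B_E$. ∎

### 2.2. The number of degrees of freedom

For a nonzero projection $p\in\mathcal Z$, let $\mathcal U(p\mathcal Z)$ be the unitary group of $p\mathcal Z$, and put
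$$\Gamma_p=\{(x,y,b)\in V\times Y\times B_E\ :\ bW(y)\in U(x)\,\mathcal U(p\mathcal Z)\}.$$
Multiplication of the operators $z=bW(y)$ makes this a group, with unit $(0,0,p)$ and product
$$(x,y,b)(x',y',b')=\big(x+x',\ y+y',\ e^{i\sigma(y,y')/2}\,b\,\alpha_y(b')\big).$$
With the norm topology on $B_E$, the group operations are continuous.

Membership in $\Gamma_p$ means that $z^*z=zz^*=p$, that (2.1) holds, and that $z$ commutes with $\mathcal C$. These are closed conditions, since $z$ depends \*-strongly continuously on $(y,b)$. So $\Gamma_p$ is a Polish group.

**Proposition 2.3.** *For each $\omega\in\Sigma$ there is a projection $p\in\mathcal Z$ with $p(\omega)=1$ such that:*

*a) the map $\Gamma_p\to V$, $(x,y,b)\mapsto x$, is open and onto;*

*b) there is a linear surjection $T:Y\to V$ with $x=Ty$ on a neighbourhood of the unit of $\Gamma_p$.*

*Proof.* By Lemmas 2.1 and 2.2, $V$ is the union of the images of the countably many $\Gamma_p$ with $p(\omega)=1$. One of these images is not meagre. It is an analytic subgroup, so it has the Baire property and is open by Pettis' theorem. Hence it is all of $V$. A continuous surjective homomorphism of Polish groups is open, which proves a). (See [BK96, §1.2] for both theorems.)

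Let $(e_k)$ be a basis of $V$, and apply Lemma 1.2 to the unitaries $U(e_k)p$. It gives linear functionals $\ell_k$ on $Y$ with $\sigma(x,e_k)=\ell_k(y)$ near the unit of $\Gamma_p$. These equations say that $x=Ty$ for a linear map $T$. By a), the range of $T$ contains a neighbourhood of $0$. ∎

Part b) has the following immediate consequence.

**Theorem 2.4.** *If there is a nonzero \*-homomorphism $\mathfrak W(V)\to\mathfrak W(Y)$, then $\dim V\le\dim Y$.*

## 3. Endomorphisms

From now on $V=Y=\mathbb R^{2n}$ and $A=B=\mathfrak W(V)$. We keep the other notation of Section 2. Endomorphisms are nonzero, and they are unital only where this is stated.

### 3.1. Normal form

Call a Weyl system *almost linear* if its support $p$ is nonzero and
$$R(x)=u(x)W(Sx),$$
where $u:V\to A$ is norm continuous and $S\in GL(V)$. Such a system is strongly continuous, and $p=u(0)$.

**Lemma 3.1.** *An almost linear Weyl system has finite multiplicity*
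$$m=\frac{\tau(p)}{|\det S|}.\tag{3.1}$$
*Its isometries (1.3) satisfy $\sum_i\Psi_i^*a\Psi_i\in A$ for all $a\in A$.*

*Proof.* 1. Approximate the function $wu$ in $L^1(V,A)$ by simple functions. This exhibits the projection (1.2) as a norm limit of finite sums $\sum a_kW(f_k)$, with $a_k\in A$ and $f_k\in L^1(V)$. Invertibility of $S$ is used here. So $Q$ is compact, and $m<\infty$.

2. For $g\in\hat V$ put
$$R_g(x)=\gamma_g(u(x))W(Sx)=\overline{g(Sx)}\,\gamma_g(R(x)).$$
This is again an almost linear Weyl system. Its projection $Q_g$ depends norm continuously on $g$, because $\gamma_g(u(x))$ does so uniformly for $x$ in compact sets. Since $\hat V$ is connected, every $Q_g$ has rank $m$. The positive operator
$$\int_{\hat V}Q_g\,dg=\int w(x)\,\tau(u(x))\,W(Sx)\,dx$$
therefore has trace $m$. Now (1.4) gives (3.1).

3. Let $X=\sum_i\Psi_i^*a\Psi_i$. By (1.3),
$$\alpha_x(X)=\sum_i\Psi_i^*\,u(x)\alpha_{Sx}(a)u(x)^*\,\Psi_i ,$$
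which is norm continuous in $x$.

Define a linear map $x\mapsto y(x)$ by $\sigma(y(x),Sx')=\sigma(x,x')$ for all $x'$. Define $g(x)\in\hat V$ by $\gamma_{g(x)}=\alpha_{-y(x)}$. Then
$$R(x)R(x')R(x)^*=e^{i\sigma(x,x')}R(x')=\alpha_{y(x)}\big(R_{g(x)}(x')\big).$$
Integrating against $w(x')$ gives $R(x)QR(x)^*=\alpha_{y(x)}(Q_{g(x)})$. Hence
$$\langle W(x)\Omega,XW(x)\Omega\rangle=\operatorname{Tr}\big(a\,R(x)QR(x)^*\big)=\operatorname{Tr}\big(\gamma_{g(x)}(a)\,Q_{g(x)}\big).$$
The function $g\mapsto\operatorname{Tr}(\gamma_g(a)Q_g)$ is continuous on the compact group $\hat V$, since the rank of $Q_g$ is constant. The map $x\mapsto g(x)$ is a continuous homomorphism. So the displayed function is almost periodic, and Lemma 1.1 gives $X\in A$. ∎

To produce almost linear systems we have to lift one-parameter groups. We use the dyadic argument of Hyers [Hye41].

**Lemma 3.2.** *Let $\Gamma$ be a metrizable abelian group, and let $\Gamma\to\mathbb R$ be a continuous open surjective homomorphism. Suppose its kernel is the unitary group of a unital abelian C\*-algebra, with the norm topology. Then it has a continuous homomorphic section.*

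*Proof.* By openness there is a set-theoretic section $s$ which is continuous at $0$, with $s(0)=1$. After rescaling $\mathbb R$, we have $s(t)s(t')=e^{ia_0(t,t')}s(t+t')$ for $t,t'\in[0,1]$, with $a_0$ self-adjoint and $\|a_0\|\le\frac12$.

Put $\tilde s(k+t)=s(1)^ks(t)$ for $k\in\mathbb Z$ and $t\in[0,1)$. Then for all real $t,t'$,
$$\tilde s(t)\tilde s(t')=e^{ia(t,t')}\tilde s(t+t'),\qquad\|a(t,t')\|\le1 .$$
Moreover $a(t,t)\to0$ as $t\downarrow0$. Computing $\tilde s(t)^2\tilde s(t')^2$ in two ways gives
$$a(t,t)+a(t',t')-a(t+t',t+t')=2a(t,t')-a(2t,2t').$$
Indeed, the difference of the two sides has spectrum in $2\pi\mathbb Z$ and norm at most $6$.

Set $f(t)=\sum_{k\ge0}2^{-k-1}a(2^kt,2^kt)$. By telescoping, $f(t)+f(t')-f(t+t')=a(t,t')$. Thus $t\mapsto e^{-if(t)}\tilde s(t)$ is a homomorphic section. It tends to $1$ as $t\downarrow0$, so it is continuous. ∎

**Theorem 3.3.** *Let $\varrho$ be a \*-endomorphism of $\mathfrak W(\mathbb R^{2n})$. Then $\mathcal C$ is finite dimensional. If $p_1,\dots,p_r$ are its minimal central projections, then*
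$$\varrho(W(x))=\sum_{j=1}^r\chi_j(x)\,u_j(x)\,W(S_jx),\tag{3.2}$$
*where $\chi_j\in\hat V$ and $u_j(x)W(S_jx)$ is an almost linear Weyl system with support $p_j$.*

*Proof.* Fix $\omega\in\Sigma$, and take $p$ and $T$ from Proposition 2.3. Now $T$ is invertible; let $S=T^{-1}$. The triples in $\Gamma_p$ with $y=Sx$ form an open subgroup. Its projection to $V$ is open, hence onto, and the kernel is the unitary group of $p\mathcal Z\cap B_E$.

The preimage of a line $\mathbb Re_k$ in this subgroup is abelian, so Lemma 3.2 applies to it. We obtain one-parameter groups
$$c_k(t)\,U(te_k)=v_k(t)\,W(tSe_k),$$
with $v_k$ norm continuous and $c_k:\mathbb R\to\mathcal U(p\mathcal Z)$ a homomorphism. For $x=\sum t_ke_k$, put $c(x)=\prod c_k(t_k)$ and $R(x)=c(x)U(x)$. Then $R$ is a Weyl system with support $p$. Up to a continuous phase, $R(x)$ is the ordered product of the one-parameter groups above, so $R$ is almost linear.

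By Lemma 3.1, the commutant of $R(V)$ on $p\mathcal H$ is finite dimensional. It contains $p\mathcal C$. Finitely many such projections $p$ cover the compact space $\Sigma$, so $\mathcal C$ is finite dimensional.

Finally, if $p_j$ is the minimal projection belonging to $\omega$, then $p_jR(x)=c(x)(\omega)\,p_jU(x)$. This gives (3.2), with $\chi_j(x)=\overline{c(x)(\omega)}$. ∎

*Remark.* The maps $S_j$ are unique. Suppose $p_jU(x)\in A_{E'}W(S'x)$ for all $x$, with $S'$ linear and $E'$ countable. Enlarge $E'$ so that $u_j(V)\subset A_{E'}$. Then $(S_j-S')V\subset E'$, which forces $S'=S_j$.

### 3.2. Implementers and the left inverse

Let $m_j$ be the multiplicity of the $j$th system in (3.2), and let $\Psi_{ji}$ be its isometries. Then
$$\varrho(a)=\sum_{j=1}^r\sum_{i=1}^{m_j}\Psi_{ji}\,\gamma_{\chi_j}(a)\,\Psi_{ji}^*,\qquad a\in A.\tag{3.3}$$
As a representation on $e\mathcal H$, $\varrho$ is therefore a direct sum of
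$$d_\varrho=\sum_jm_j=\sum_j\frac{\tau(p_j)}{|\det S_j|}\tag{3.4}$$
irreducible representations. We call $d_\varrho$ the *statistics dimension* of $\varrho$.

**Theorem 3.4.** *There is a conditional expectation $\mathcal E$ from $eAe$ onto $\varrho(A)$ with*
$$\mathcal E(a)\ge d_\varrho^{-2}\,a\qquad\text{for all positive }a\in eAe .$$
*Thus every endomorphism has finite index in the sense of Pimsner and Popa [PP86]. If $d_\varrho=1$, then $\varrho(A)=eAe$.*

*Proof.* Write $d=d_\varrho$. By Lemma 3.1, the completely positive maps
$$\phi_j(a)=\gamma_{\chi_j}^{-1}\Big(\sum_i\Psi_{ji}^*a\Psi_{ji}\Big)$$
take values in $A$. Let $\phi=d^{-1}\sum_j\phi_j$. By (3.3), $\phi(e)=\mathbf 1$ and $\phi(\varrho(a')a\varrho(a''))=a'\phi(a)a''$. So $\mathcal E=\varrho\circ\phi$ is a conditional expectation onto $\varrho(A)$.

Identify $p_j\mathcal H$ with $\mathcal H\otimes\mathbb C^{m_j}$. Then $m_j^{-1}p_j\varrho(\phi_j(a))$ is the normalized partial trace of $p_jap_j$. This is an average of $m_j^2$ unitary conjugates of $p_jap_j$, one of which is $p_jap_j$ itself. For $a\ge0$ it follows that
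$$\mathcal E(a)\ \ge\ \frac1d\sum_jp_j\varrho(\phi_j(a))\ \ge\ \frac1{d^2}\sum_j\frac d{m_j}\,p_jap_j\ \ge\ \frac1{d^2}\,a .$$
The last step is the Cauchy–Schwarz inequality, with $\sum_jm_j/d=1$.

If $d=1$, there is a single isometry $\Psi$, and $\mathcal E(a)=\Psi\Psi^*a\Psi\Psi^*=a$. ∎

### 3.3. The answer to Dixmier's question

**Theorem 3.5.** *For a unital \*-endomorphism $\varrho$ of $A=\mathfrak W(\mathbb R^{2n})$, the following are equivalent:*

*a) $\varrho$ is an automorphism;*

*b) $\varrho(A)'\cap A=\mathbb C\mathbf 1$;*

*c) $\varrho(A)'\cap A$ has trivial centre;*

*d) $\varrho(W(x))=\chi(x)u(x)W(Sx)$, with $\chi\in\hat V$, $u:V\to A$ norm continuous and $S$ symplectic;*

*e) $d_\varrho=1$.*

*Proof.* a) ⇒ b) holds because $A$ is simple, and b) ⇒ c) is trivial.

c) ⇒ d). The sum (3.2) has one term, with $u$ unitary and $u(0)=\mathbf 1$. The Weyl relations give
$$e^{i\sigma(Sx,Sx')}\,u(x)\,\alpha_{Sx}(u(x'))=e^{i\sigma(x,x')}\,u(x')\,\alpha_{Sx'}(u(x)).$$
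For small $x,x'$ we apply $\Delta$ and use (1.5). The terms involving $u$ cancel, leaving $\sigma(Sx,Sx')=\sigma(x,x')$.

d) ⇒ e). The system $u(x)W(Sx)$ is almost linear with support $\mathbf 1$, and $\det S=1$. By (3.1) it is irreducible.

e) ⇒ a) is the last statement of Theorem 3.4. ∎

**Corollary 3.6.** *a) Every semigroup $(\varrho_t)_{t\ge0}$ of unital \*-endomorphisms of $A$ consists of automorphisms. No continuity in $t$ is required.*

*b) If $C$ is an infinite dimensional unital C\*-algebra, then $A\otimes C$ does not embed into $A$.*

*Proof.* a) By (3.4), $d_{\gamma_\chi\circ\varrho'}=d_{\varrho'}$ for every $\chi\in\hat V$. Counting irreducible summands in (3.3) then gives $d_{\varrho\circ\varrho'}=d_\varrho d_{\varrho'}$. So the positive integer $d_{\varrho_t}$ is a $k$th power for every $k$, and hence equals $1$.

b) The image of $\mathbf 1\otimes C$ would lie in the finite dimensional algebra $\mathcal C$ belonging to the restriction of the embedding to $A\otimes\mathbf 1$. ∎

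## 4. The values of the statistics dimension

### 4.1. An index formula

Let $c_1,\dots,c_{2n}$ be odd Clifford generators on the graded space $\Lambda\mathbb C^n$, and let $(e_k)$ be the standard basis of $V$. With $\Phi(x)$ the self-adjoint generator of $W(tx)$, put
$$D_S=\sum_k\Phi(Se_k)\otimes c_k,\qquad S\in GL(V).$$
Its square differs from the oscillator Hamiltonian $\sum_k\Phi(Se_k)^2$ by a constant matrix. All $D_S$ are self-adjoint, with compact resolvent, on the common domain of the $\Phi(e_k)$. The kernel of $D_{\mathbf 1}$ is one-dimensional, and we choose the grading so that it is even.

Let $A^\infty$ be the algebra of $\alpha$-smooth elements. Its elements preserve this domain and have bounded commutators with $D_S$. So the index pairing [Con94, Ch. IV] gives a homomorphism $\iota_S:K_0(A)\to\mathbb Z$. For a projection $q\in A^\infty$, $\iota_S[q]$ is the Fredholm index of $qD_Sq$ from the even to the odd part.

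This index is locally constant in $S$. Composing $S$ with the reflection $e_1\mapsto-e_1$ replaces $D_S$ by $-c_1D_Sc_1$, which reverses the index. Hence
$$\iota_S=\operatorname{sign}(\det S)\,\iota_{\mathbf 1},\qquad\iota_{\mathbf 1}[\mathbf 1]=1.\tag{4.1}$$

**Proposition 4.1.** *If $\varrho$ is unital, then $\sum_j\operatorname{sign}(\det S_j)\,m_j=1$. In particular, $d_\varrho$ is odd.*

*Proof.* By (4.1) it suffices to show that an almost linear system $R(x)=u(x)W(Sx)$ has multiplicity $m=\iota_S[p]$.

Let $v=\int f(x')u(x')\,dx'$, where $f\ge0$ is smooth, has integral $1$ and has small support. Then $pv=v$, and $v$ is close to $p$. We have
$$R(x)u(x')W(Sx)^*=e^{i(\sigma(x,x')-\sigma(Sx,Sx'))/2}\,u(x+x').$$
A change of variables therefore shows that $x\mapsto R(x)vW(Sx)^*$ is norm smooth. In particular $v^*v\in A^\infty$.

The nonzero spectrum of $v^*v$ is close to $1$. By holomorphic functional calculus, the partial isometry $s$ in the polar decomposition of $v$ lies in $A$, with $ss^*=p$ and $q=s^*s\in A^\infty$. Moreover $x\mapsto R(x)sW(Sx)^*$ is smooth.

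Thus $s$ and $s^*$ intertwine the generators of $R(te_k)$ and $W(tSe_k)$, together with their domains, up to bounded operators. Let $D_R$ be formed from the generators of $R$ as $D_{\mathbf 1}$ is formed from those of $W$. Then $s^*D_Rs-qD_Sq$ is bounded, hence relatively compact. By (1.3), $D_R$ is a direct sum of $m$ copies of $D_{\mathbf 1}$. So $m=\iota_S[q]=\iota_S[p]$. ∎

### 4.2. Proper endomorphisms

Let $n=1$, and let $\vartheta\in(0,1)$ be irrational. Choose $y_1,y_2$ with $\sigma(y_1,y_2)=2\pi\vartheta$. Then $W(y_1)$ and $W(y_2)$ generate the rotation algebra $A_\vartheta\subset A$. For $x_1=-y_2/\vartheta$ and $x_2=y_1/\vartheta$, the automorphisms $\alpha_{t_1x_1+t_2x_2}$ restrict to the standard action of $\mathbb R^2/\mathbb Z^2$ on $A_\vartheta$. Note that $\sigma(x_1,x_2)=2\pi/\vartheta$.

We use two known facts.

1. Every number $k+l\vartheta\in(0,1)$, with $k,l\in\mathbb Z$, is the trace of a projection $p\in A_\vartheta$ [Rie81].

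2. For any such $p$, the Hilbert module $pA_\vartheta$ is a Heisenberg module [Rie83]. It carries a connection of constant curvature $\pm2\pi il/\tau(p)$ [Con80, CR87].

In integrated form, the second fact provides linear bijections $T_x$ of $pA_\vartheta$, for $x\in V$, such that
$$T_x(\xi a)=T_x(\xi)\alpha_x(a),\qquad T_x(\xi)^*T_x(\eta)=\alpha_x(\xi^*\eta),\qquad T_xT_{x'}=e^{i\kappa\sigma(x,x')/2}\,T_{x+x'},$$
where $\kappa=\pm l\vartheta/\tau(p)$. We shall not need to know the sign in advance.

**Lemma 4.2.** *If $k\ne0$, there is an endomorphism $\varrho_p$ of $\mathfrak W(\mathbb R^2)$ with $\varrho_p(\mathbf 1)=p$ and $d_{\varrho_p}=|k|$.*

*Proof.* Put $u(x)=T_x(p)$, so that $T_x\xi=u(x)\alpha_x(\xi)$. Then $R(x)=u(x)W(x)$ is a unitary of $pAp$, and
$$R(x)R(x')=e^{i(1+\kappa)\sigma(x,x')/2}R(x+x').$$
The number $(1+\kappa)\tau(p)$ is $k$ or $k+2l\vartheta$, so it is not zero. Choose $S$ with $\det S=(1+\kappa)^{-1}$. Then $x\mapsto R(Sx)$ satisfies (1.1) and defines $\varrho_p$.

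By (3.4) and the remark after Theorem 3.3, $d_{\varrho_p}=|(1+\kappa)\tau(p)|$. Since this is an integer, it equals $|k|$. ∎

**Theorem 4.3.** *For every $n\ge1$, the statistics dimensions of the unital \*-endomorphisms of $\mathfrak W(\mathbb R^{2n})$ are exactly the odd positive integers. In particular, proper unital endomorphisms exist.*

*Proof.* By Proposition 4.1 only odd values occur, and the identity has dimension $1$.

Let $n=1$ and $k\ge1$. Choose $l$ with $-k+l\vartheta\in(0,1)$, and a projection $p\in A_\vartheta$ with this trace. Then $\tau(\mathbf 1-p)=k+1-l\vartheta$. By Lemma 4.2, $\varrho_p+\varrho_{\mathbf 1-p}$ is a unital endomorphism of statistics dimension $2k+1$.

For $n>1$, tensor this endomorphism with the identity of $\mathfrak W(\mathbb R^{2n-2})$. ∎

# What Remains Open

Our results do not bear on Dixmier's problem for the polynomial algebra $A_1$. An endomorphism of $A_1$ need not induce one of the C\*-algebra.

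Finite dimensionality is essential in Theorem 3.5. Let $V$ have countably infinite dimension, and let $V_0$ be the kernel of a functional that is not of the form $\sigma(y,\cdot)$. Then $V_0$ has trivial symplectic complement and is isomorphic to $V$. This gives a proper endomorphism with trivial relative commutant. We do not know whether a normal form like (3.2) survives for infinitely many degrees of freedom.

For finitely many degrees of freedom, we have not determined which tuples $(S_j,m_j)$ occur in (3.2). The conditions $\sum m_j|\det S_j|=1$ and $\sum m_j\operatorname{sign}(\det S_j)=1$ are necessary in the unital case. Finally, Lemma 1.2 depends on the operator norm, so we do not know whether Theorem 2.4 holds for the II$_1$ factors generated by Weyl algebras in the trace representation.

# Bibliography

[BK96] H. Becker and A. S. Kechris, *The descriptive set theory of Polish group actions*, Cambridge Univ. Press, 1996.

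[Buc14] D. Buchholz, *The resolvent algebra: ideals and dimension*, J. Funct. Anal. **266** (2014), 3286.

[Con80] A. Connes, *C\*-algèbres et géométrie différentielle*, C. R. Acad. Sci. Paris **290** (1980), 599.

[Con94] A. Connes, *Noncommutative geometry*, Academic Press, 1994.

[CR87] A. Connes and M. A. Rieffel, *Yang–Mills for non-commutative two-tori*, Contemp. Math. **62** (1987), 237.

[Dix68] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France **96** (1968), 209.

[DR72] S. Doplicher and J. E. Roberts, *Fields, statistics and non-abelian gauge groups*, Commun. Math. Phys. **28** (1972), 331.

[Ell86] G. A. Elliott, *The diffeomorphism group of the irrational rotation C\*-algebra*, C. R. Math. Rep. Acad. Sci. Canada **8** (1986), 329.

[Ess26] A. van den Essen, *An elementary way to find a counterexample to the Jacobian Conjecture*, arXiv:2609.17795.

[Exe87] R. Exel, *Rotation numbers for automorphisms of C\* algebras*, Pacific J. Math. **127** (1987), 31.

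[Fol89] G. B. Folland, *Harmonic analysis in phase space*, Princeton Univ. Press, 1989.

[FV74] M. Fannes and A. Verbeure, *On the time evolution automorphisms of the CCR-algebra for quantum mechanics*, Commun. Math. Phys. **35** (1974), 257.

[HS84] P. de la Harpe and G. Skandalis, *Déterminant associé à une trace sur une algèbre de Banach*, Ann. Inst. Fourier **34** (1984), 241.

[Hye41] D. H. Hyers, *On the stability of the linear functional equation*, Proc. Nat. Acad. Sci. USA **27** (1941), 222.

[Kam37] E. R. van Kampen, *On almost periodic functions of constant absolute value*, J. London Math. Soc. **12** (1937), 3.

[KF26] A. Kanel-Belov and T. Fedorov, *The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture*, arXiv:2610.33919.

[KL15] A. P. Kitchin and S. Launois, *On the automorphisms of quantum Weyl algebras*, arXiv:1511.01775.

[MR11] V. Mathai and J. Rosenberg, *A noncommutative sigma-model*, J. Noncommut. Geom. **5** (2011), 265.

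[Neu31] J. von Neumann, *Die Eindeutigkeit der Schrödingerschen Operatoren*, Math. Ann. **104** (1931), 570.

[Pen26] *Pencils of plane curves, relative de Rham cohomology and the failure of the Dixmier conjecture for the second Weyl algebra*, preprint, arXiv:2612.43062.

[PP86] M. Pimsner and S. Popa, *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. **19** (1986), 57.

[Rie81] M. A. Rieffel, *C\*-algebras associated with irrational rotations*, Pacific J. Math. **93** (1981), 415.

[Rie83] M. A. Rieffel, *The cancellation theorem for projective modules over irrational rotation C\*-algebras*, Proc. London Math. Soc. **47** (1983), 285.

[Sla72] J. Slawny, *On factor representations and the C\*-algebra of canonical commutation relations*, Commun. Math. Phys. **24** (1972), 151.

[Wer84] R. F. Werner, *Quantum harmonic analysis on phase space*, J. Math. Phys. **25** (1984), 1404.
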